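\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\Dmix}{\Delta_{\mathrm{mix}}}
\newcommand{\Dloc}{\Delta_{\mathrm{loc}}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thrm]{Example}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\Large Spectral criteria and sharp constants for the modified\\ super-additivity of relative entropy}
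\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\mbox{}\hrule\mbox{}

\begin{abstract}
Zhang, Wu and Fei conjectured that for all bipartite states $\rho_{AB}$ and $\sigma_{AB}$, the latter of full rank, some unitaries $U_{AB},U_A,U_B$ satisfy
$$
\rS(U_{AB}\rho_{AB}U_{AB}^\dagger\|\sigma_{AB})\geqslant
\rS(U_A\rho_AU_A^\dagger\|\sigma_A)+\rS(U_B\rho_BU_B^\dagger\|\sigma_B).
$$
Zhang, He and Tao gave numerical evidence for two qubits and proposed two stronger forms. We show that all three statements are false, already for two qubits, and we determine what is true in their place. A given $\rho_{AB}$ satisfies the inequality for every $\sigma_{AB}$ if and only if
$$
\lmax(\rho_A)+\lmax(\rho_B)\geqslant 1+\lmin(\rho_{AB}).
$$
Each stronger form has an exact criterion as well. A given $\sigma_{AB}$ satisfies the inequality for every $\rho_{AB}$ if and only if $\det\sigma_{AB}\leqslant(\det\sigma_A)^{d_B}(\det\sigma_B)^{d_A}$. For any number of parties, we find all weights on the marginal terms that make the inequality valid for all states. The best common weight for two qubits is $3/4$.
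\end{abstract}
\mbox{}\hrule\mbox{}

%=====================================================================
\section{Introduction}
%=====================================================================

The super-additivity inequality
$$
\rS(\rho_{AB}\|\sigma_{AB})\geqslant \rS(\rho_A\|\sigma_A)+\rS(\rho_B\|\sigma_B)
$$
holds when $\sigma_{AB}$ is a product state. Rau \cite{Rau} asserted it for correlated reference states too. Zhang, Wu and Fei \cite{ZWF} gave counterexamples and suggested a repair: for every $\rho_{AB}$ and every full-rank $\sigma_{AB}$, there should be unitaries with
\begin{equation}\label{eq:conj}
\rS(U_{AB}\rho_{AB}U_{AB}^\dagger\|\sigma_{AB})\geqslant
\rS(U_A\rho_AU_A^\dagger\|\sigma_A)+\rS(U_B\rho_BU_B^\dagger\|\sigma_B).
\end{equation}
Zhang, He and Tao \cite{ZHT} tested \eqref{eq:conj} on a million random two-qubit samples, using Bravyi's marginal inequalities \cite{Bravyi}, and found no violation. They conjectured \eqref{eq:conj} in all dimensions and proposed two strengthenings. In the \emph{mixed form}, tested for qubits, $U_A$ may be prescribed arbitrarily. In the \emph{local form} \cite[Conjecture 3.1]{ZHT}, one requires $U_{AB}=U_A\ot U_B$.

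Later work repaired super-additivity in a different way, with constants that depend on the reference state. Capel, Lucia and P\'erez-Garc\'ia \cite{CLP} proved it, without unitaries, after multiplying the left-hand side by
$$
1+2\big\|(\sigma_A\ot\sigma_B)^{-1/2}\sigma_{AB}(\sigma_A\ot\sigma_B)^{-1/2}-\id\big\|_\infty .
$$
Berta, Sutter and Walter \cite{BSW} gave a dual description of such inequalities, and \cite{LC} is a recent survey. These results do not decide \eqref{eq:conj}, and we know of no earlier proof or disproof. For arbitrary $\sigma_{AB}$, monotonicity gives \eqref{eq:conj} with a factor $1/2$ on the right.

This paper settles the three conjectures. All of them fail (Example~\ref{ex:counter}), and we prove the following sharp statements instead.
\begin{itemize}
\item We characterize the reference states $\sigma$ for which \eqref{eq:conj}, or its local form, holds for every $\rho$ (Theorem~\ref{th:sigma}).
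\item We find all weights on the right-hand side for which \eqref{eq:conj}, or its local form, holds for all states, with any number of parties (Theorem~\ref{th:weights}).
\item For each of the three forms, we characterize the states $\rho$ for which it holds for every $\sigma$ (Theorems~\ref{th:rho}--\ref{th:local}). In each case there is a dichotomy: either the inequality always holds with the mutual information of $\rho$ to spare, or it fails by an arbitrarily large amount.
\end{itemize}

We use the following notation. The space is $\cH=\cH_1\ot\cdots\ot\cH_k$, where $k\geqslant2$ and $d_i=\dim\cH_i\geqslant2$. Write $[j]=\{1,\ldots,j\}$. For $T\subseteq[k]$, put $d_T=\prod_{i\in T}d_i$, and let $d=d_{[k]}$. The marginal of a state $\rho$ on $T$ is $\rho_T$, and $\pi=\id/d$ is the maximally mixed state. Operators on a subsystem are extended by the identity when needed. For $k=2$ the parties are called $A$ and $B$, with $m=d_A$ and $n=d_B$.

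Logarithms are to base two, and \emph{the reference state $\sigma$ always has full rank}. The entropy, the relative entropy and the (multipartite) mutual information are
$$
\rS(\rho)=-\Tr(\rho\log\rho),\quad
\rS(\rho\|\sigma)=\Tr\big(\rho(\log\rho-\log\sigma)\big),\quad
\rI(\rho)=\sum_i\rS(\rho_i)-\rS(\rho)\geqslant0 .
$$
Relative entropy is nonnegative, convex in each argument, and monotone under quantum channels \cite{Lindblad}. For Hermitian $X$, the vectors $\lambda^\downarrow(X)$ and $\lambda^\uparrow(X)$ list the eigenvalues in non-increasing and non-decreasing order. We write $\Sigma_r(X)$ for the sum of the $r$ largest eigenvalues, with $\Sigma_0(X)=0$. The sequence $r\mapsto\Sigma_r(X)$ is concave.

%=====================================================================
\section{Technical lemmas}
%=====================================================================

We start from a classical fact about unitary orbits.

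\begin{prop}[see \cite{Bhatia}]\label{prop:orbit}
For Hermitian matrices $X,Y$ of the same size,
$$
\max_U\Tr(UXU^\dagger Y)=\langle\lambda^\downarrow(X),\lambda^\downarrow(Y)\rangle,\qquad
\min_U\Tr(UXU^\dagger Y)=\langle\lambda^\downarrow(X),\lambda^\uparrow(Y)\rangle .
$$
In particular, $\Sigma_r(Y)$ is the maximum of $\Tr(PY)$ over projectors $P$ of rank $r$.
\end{prop}

We shall combine it with summation by parts: if $w_{N+1}=0$, then
\begin{equation}\label{eq:abel}
\sum_{r=1}^N w_rz_r=\sum_{r=1}^N(w_r-w_{r+1})(z_1+\cdots+z_r).
\end{equation}

Let $\rS^+(\rho\|\sigma)$ and $\rS^-(\rho\|\sigma)$ be the maximum and the minimum of $\rS(U\rho U^\dagger\|\sigma)$ over all unitaries $U$. They equal the classical relative entropies $\rH(\lambda^\downarrow(\rho)\|\lambda^\uparrow(\sigma))$ and $\rH(\lambda^\downarrow(\rho)\|\lambda^\downarrow(\sigma))$, respectively \cite{ZF,ZHT}. Three of the differences studied in \cite{ZHT} are
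\begin{align*}
\Delta&=\rS^+(\rho\|\sigma)-\rS^-(\rho_A\|\sigma_A)-\rS^-(\rho_B\|\sigma_B),\\
\Dmix&=\rS^+(\rho\|\sigma)-\rS^+(\rho_A\|\sigma_A)-\rS^-(\rho_B\|\sigma_B),\\
\Delta_{\max}&=\rS^+(\rho\|\sigma)-\rS^+(\rho_A\|\sigma_A)-\rS^+(\rho_B\|\sigma_B).
\end{align*}
For $k$ parties and weights $\alpha\in[0,\infty)^k$ we also define
\begin{align*}
\Delta^\alpha(\rho,\sigma)&=\rS^+(\rho\|\sigma)-\sum_i\alpha_i\rS^-(\rho_i\|\sigma_i),\\
\Dloc^\alpha(\rho,\sigma)&=\max_{U=U_1\ot\cdots\ot U_k}
\Big[\rS(U\rho U^\dagger\|\sigma)-\sum_i\alpha_i\rS(U_i\rho_iU_i^\dagger\|\sigma_i)\Big].
\end{align*}
Clearly $\Dloc^\alpha\leqslant\Delta^\alpha$. We omit the superscript when all weights equal $1$. Conjecture \eqref{eq:conj}, its mixed form and its local form say that $\Delta\geqslant0$, $\Dmix\geqslant0$ and $\Dloc\geqslant0$, respectively.

To separate the roles of $\rho$ and $\sigma$, set
$$
K=-\log(d\sigma),\qquad K_T=-\log(d_T\sigma_T),\qquad
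u_i=\frac{\Tr K_i}{d_i-1},
$$
where $K_i=K_{\{i\}}$ and the trace is taken on $\cH_i$. Then
\begin{equation}\label{eq:split}
\rS(\rho_T\|\sigma_T)=\rS(\rho_T\|\pi_T)+\Tr(\rho_TK_T).
\end{equation}
In particular, $\Tr K_T=d_T\rS(\pi_T\|\sigma_T)$ and $\rS(\pi_i\|\sigma_i)=(1-1/d_i)u_i$, so $u_i\geqslant0$. Put
\begin{equation}\label{eq:C}
C_\alpha(\rho)=\rS(\rho\|\pi)-\sum_i\alpha_i\rS(\rho_i\|\pi_i)
=\rI(\rho)+\sum_i(1-\alpha_i)\rS(\rho_i\|\pi_i).
\end{equation}
By \eqref{eq:split},
\begin{align}
\Delta^\alpha(\rho,\sigma)&=C_\alpha(\rho)+\max_U\Tr(U\rho U^\dagger K)
-\sum_i\alpha_i\min_{U_i}\Tr(U_i\rho_iU_i^\dagger K_i),\label{eq:glob}\\
\Dloc^\alpha(\rho,\sigma)&=C_\alpha(\rho)+\max_{U=U_1\ot\cdots\ot U_k}
\Tr\Big[U\rho U^\dagger\Big(K-\sum_i\alpha_iK_i\Big)\Big].\label{eq:loc}
\end{align}
The differences $\Dmix$ and $\Delta_{\max}$ have the form \eqref{eq:glob} with unit weights, where one or both minima are replaced by maxima.

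The next inequality is the basis of our lower bounds. Here the \emph{first} argument is a product, and the reference state is arbitrary.

\begin{prop}\label{prop:product}
Let $\omega=\omega_1\ot\cdots\ot\omega_k$ be a product state, and let $p_i=\lmin(\omega_i)$. Then for every $\sigma$,
\begin{equation}\label{eq:product}
\rS(\omega\|\sigma)\geqslant\sum_{i=1}^k p_1\cdots p_{i-1}\,\rS(\omega_i\|\sigma_i).
\end{equation}
The same holds for any other ordering of the parties.
\end{prop}

\begin{proof}
Consider two systems $X,Y$, fix a state $\omega_Y$, and define an operator on $X$ by
$$
N=\log\sigma_X-\Tr_Y\big((\id\ot\omega_Y)\log\sigma_{XY}\big)-\rS(\omega_Y)\id .
$$
For every state $\tau$ on $X$,
$$
\Tr(\tau N)=\rS(\tau\ot\omega_Y\|\sigma_{XY})-\rS(\tau\|\sigma_X).
$$
By monotonicity this is nonnegative, so $N\geqslant0$. Any state $\omega_X$ satisfies $\omega_X\geqslant\lmin(\omega_X)\id\geqslant\lmin(\omega_X)\sigma_X$. Hence
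\begin{align*}
\rS(\omega_X\ot\omega_Y\|\sigma_{XY})-\rS(\omega_X\|\sigma_X)
&\geqslant\lmin(\omega_X)\Tr(\sigma_XN)\\
&=\lmin(\omega_X)\,\rS(\sigma_X\ot\omega_Y\|\sigma_{XY})\\
&\geqslant\lmin(\omega_X)\,\rS(\omega_Y\|\sigma_Y).
\end{align*}
Apply this with $X=[i-1]$ and $Y=\{i\}$, and sum over $i=2,\ldots,k$.
\end{proof}

\begin{lem}\label{lem:basic}
Let $T\subseteq[k]$ be nonempty.
\begin{enumerate}
\item[(a)] $\lmin(K)\leqslant\lmin(K_T)\leqslant0$.
\item[(b)] $\Sigma_{qd/d_T}(K)\geqslant(d/d_T)\,\Sigma_q(K_T)$ for $0\leqslant q\leqslant d_T$.
\item[(c)] $\min_{U_i}\Tr(U_i\rho_iU_i^\dagger K_i)\leqslant(1-\lmax(\rho_i))\,u_i$ for every state $\rho_i$ on $\cH_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) restates the inequalities $1/d_T\leqslant\lmax(\sigma_T)\leqslant(d/d_T)\lmax(\sigma)$.

For (b), let $q\geqslant1$, let $P$ be a projector of rank $q$ on $T$, and put $\omega=P/q$. Monotonicity gives $\rS(\omega\ot\pi_{T^c}\|\sigma)\geqslant\rS(\omega\|\sigma_T)$. By \eqref{eq:split}, this says $\Tr((P\ot\id)K)\geqslant(d/d_T)\Tr(PK_T)$. Now maximize over $P$.

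For (c), put $a=\lmax(\rho_i)$ and $\kappa=\lmin(K_i)$. Pair $a$ with $\kappa$, and average over all pairings of the remaining eigenvalues. The minimum is at most this average, which equals
$$
a\kappa+\frac{1-a}{d_i-1}(\Tr K_i-\kappa)=(1-a)u_i+\frac{d_ia-1}{d_i-1}\,\kappa .
$$
The last term is nonpositive, since $a\geqslant1/d_i$ and $\kappa\leqslant0$.
\end{proof}

We can now bound the global term of \eqref{eq:glob} using only the numbers $u_i$.

\begin{lem}\label{lem:major}
Put $r_j=d-d/d_{[j]}$ and $u_{k+1}=0$. For every state $\rho$,
$$
\max_U\Tr(U\rho U^\dagger K)\geqslant\sum_{j=1}^k(u_j-u_{j+1})\,\Sigma_{r_j}(\rho).
$$
\end{lem}

\begin{proof}
We have $0=r_0<r_1<\cdots<r_k=d-1$. Define $z\in\mathbb{R}^d$ by $z_r=u_j$ for $r_{j-1}<r\leqslant r_j$, and $z_d=0$. Write $Z(r)=z_1+\cdots+z_r$.

Apply Proposition~\ref{prop:product} to $\pi_{[j]}$ and $\sigma_{[j]}$. This gives
\begin{equation}\label{eq:break}
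\frac{d}{d_{[j]}}\Tr K_{[j]}=d\,\rS(\pi_{[j]}\|\sigma_{[j]})
\geqslant\sum_{i\leqslant j}\frac{d}{d_{[i-1]}}\Big(1-\frac1{d_i}\Big)u_i
=\sum_{i\leqslant j}(r_i-r_{i-1})u_i=Z(r_j).
\end{equation}
By parts (b) and (a) of Lemma~\ref{lem:basic},
$$
\Sigma_{r_j}(K)\geqslant\frac{d}{d_{[j]}}\big(\Tr K_{[j]}-\lmin(K_{[j]})\big)\geqslant Z(r_j).
$$
The case $j=k$ of \eqref{eq:break} also gives $\Sigma_d(K)\geqslant Z(r_k)=Z(d)$. Thus $\Sigma_r(K)\geqslant Z(r)$ at the points $r_0,\ldots,r_k,d$. Between consecutive points $Z$ is affine and $\Sigma_r(K)$ is concave, so the inequality holds for every $r$.

Since $\lambda^\downarrow(\rho)$ is non-increasing and nonnegative, \eqref{eq:abel} yields
$$
\langle\lambda^\downarrow(\rho),\lambda^\downarrow(K)\rangle\geqslant\langle\lambda^\downarrow(\rho),z\rangle
=\sum_j(u_j-u_{j+1})\,\Sigma_{r_j}(\rho).
$$
Proposition~\ref{prop:orbit} completes the proof.
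\end{proof}

The mixed form needs a refinement of \eqref{eq:product} that involves the gap between the two largest eigenvalues of $\sigma_A$.

\begin{lem}\label{lem:gap}
Let $k=2$, and let $s_1\geqslant\cdots\geqslant s_m$ be the eigenvalues of $\sigma_A$. Put $g=\log(s_1/s_2)$ and $v=u_B$. Then
$$
E:=\Tr K-n\Tr K_A\geqslant(n-1)\big(v+\max\{v-g,0\}\big).
$$
\end{lem}

\begin{proof}
Note that $E=mn\,[\rS(\pi\|\sigma)-\rS(\pi_A\|\sigma_A)]$ and $(n-1)v=n\,\rS(\pi_B\|\sigma_B)$. So Proposition~\ref{prop:product} gives $E\geqslant(n-1)v$. It remains to prove $E\geqslant(n-1)(2v-g)$.

Dephasing $A$ in an eigenbasis $\{e_i\}$ of $\sigma_A$ fixes $\pi$. It maps $\sigma$ to $\sum_is_i\proj{e_i}\ot\tau_i$, where the $\tau_i$ are full-rank states with $\sum_is_i\tau_i=\sigma_B$. The relative entropy of $\pi$ with respect to this dephased state is $\rS(\pi_A\|\sigma_A)+\frac1m\sum_i\rS(\pi_B\|\tau_i)$. By monotonicity,
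\begin{equation}\label{eq:pinch}
E\geqslant n\sum_i\rS(\pi_B\|\tau_i).
\end{equation}
If $s_1\leqslant1/2$, convexity gives $\rS(\pi_B\|\sigma_B)\leqslant\frac12\sum_i\rS(\pi_B\|\tau_i)$. Hence $E\geqslant2(n-1)v$, which suffices because $g\geqslant0$.

Now let $s=s_1>1/2$, and put $\tau_*=\sum_{i\geqslant2}s_i\tau_i/(1-s)$. By convexity, $\rS(\pi_B\|\tau_*)\leqslant\sum_{i\geqslant2}\rS(\pi_B\|\tau_i)$. Apply Proposition~\ref{prop:product}, with $B$ as the first party, to the maximally mixed state on $\mathbb{C}^2\ot\cH_B$ and the reference state
$$
s\proj0\ot\tau_1+(1-s)\proj1\ot\tau_* .
$$
With $h=-\frac12\log(4s(1-s))$, the result is
$$
h+\tfrac12\big(\rS(\pi_B\|\tau_1)+\rS(\pi_B\|\tau_*)\big)\geqslant\rS(\pi_B\|\sigma_B)+\frac hn .
$$
Together with \eqref{eq:pinch}, this gives $E\geqslant(n-1)(2v-2h)$. Finally, $4s^2\geqslant1$ and $s_2\leqslant1-s$ imply $2h\leqslant\log\frac{s}{1-s}\leqslant g$.
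\end{proof}

All necessity statements below come from one family of reference states.

\begin{lem}\label{lem:test}
Let $T\subseteq[k]$ be nonempty. For $i\in T$, let $P_i$ be a rank-one projector on $\cH_i$, and put $P_T=\bigotimes_{i\in T}P_i$. For $t>0$ let
$$
\sigma=(1-2^{-t})\,P_T\ot\pi_{T^c}+2^{-t}\pi .
$$
Then $K_i=0$ for $i\notin T$, and
$$
K=t(\id-P_T)+O(1),\qquad K_i=t(\id-P_i)+O(1)\quad(i\in T),
$$
where each remainder has operator norm at most $\log d$.
\end{lem}

\begin{proof}
The operator $d\sigma$ equals $2^{-t}$ on the kernel of $P_T\ot\id$. On its range it equals the scalar $(1-2^{-t})d_T+2^{-t}\in[1,d]$. The same computation applies to $\sigma_i=(1-2^{-t})P_i+2^{-t}\pi_i$ for $i\in T$. For $i\notin T$ we have $\sigma_i=\pi_i$.
\end{proof}

%=====================================================================
\section{Analytical study}
%=====================================================================

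We first show that the conjectures fail.

\begin{exam}\label{ex:counter}
For two qubits, take
$$
\rho_{AB}=\tfrac14\id,\qquad\sigma_{AB}=\tfrac1{10}\,\mathrm{diag}(7,1,1,1),
\qquad\text{so that}\qquad\sigma_A=\sigma_B=\tfrac15\,\mathrm{diag}(4,1).
$$
Unitaries do not change $\rho_{AB}$ or its marginals. Therefore
$$
\Delta=\Dmix=\Dloc=\frac14\log\frac{(4/25)^4}{7\cdot10^{-4}}=\frac14\log\frac{4096}{4375}<0 .
$$
By continuity, all three conjectures fail on an open set of pairs of full-rank states.
\end{exam}

The maximally mixed state is the worst case for every reference state.

\begin{thrm}\label{th:sigma}
Let $\alpha\in[0,1]^k$ and $\delta_\alpha(\sigma)=\rS(\pi\|\sigma)-\sum_i\alpha_i\rS(\pi_i\|\sigma_i)$. Then
$$
\Delta^\alpha(\rho,\sigma)\geqslant\Dloc^\alpha(\rho,\sigma)\geqslant\rI(\rho)+\delta_\alpha(\sigma)
$$
for all $\rho$ and $\sigma$, with equality throughout for $\rho=\pi$. In particular, for a given $\sigma_{AB}$, the following are equivalent:
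\begin{enumerate}
\item[(i)] inequality \eqref{eq:conj} can be satisfied for every $\rho_{AB}$;
\item[(ii)] its local form can be satisfied for every $\rho_{AB}$;
\item[(iii)] $\det\sigma_{AB}\leqslant(\det\sigma_A)^{n}(\det\sigma_B)^{m}$.
\end{enumerate}
\end{thrm}

\begin{proof}
The maximum in \eqref{eq:loc} is at least the average over independent Haar-distributed $U_i$. The average of $U\rho U^\dagger$ is $\pi$, and $\Tr[\pi(K-\sum_i\alpha_iK_i)]=\delta_\alpha(\sigma)$. Moreover $C_\alpha(\rho)\geqslant\rI(\rho)$ by \eqref{eq:C}. The case $\rho=\pi$ is immediate from the definitions. For two parties and unit weights,
$$
\delta_\alpha(\sigma)=\frac1{mn}\log\frac{(\det\sigma_A)^n(\det\sigma_B)^m}{\det\sigma_{AB}},
$$
which gives the equivalences.
\end{proof}

Next we find the weights that restore the inequality for all states. The proof orders the parties as in Edmonds' greedy algorithm for polymatroids \cite{Edmonds}.

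\begin{thrm}\label{th:weights}
Let $\alpha\in[0,\infty)^k$.
\begin{enumerate}
\item[(a)] Let $\omega=\omega_1\ot\cdots\ot\omega_k$ and $p_i=\lmin(\omega_i)$. Then $\rS(\omega\|\sigma)\geqslant\sum_i\alpha_i\rS(\omega_i\|\sigma_i)$ for every $\sigma$ if and only if
\begin{equation}\label{eq:polyp}
\sum_{i\in T}\alpha_i(1-p_i)\leqslant1-\prod_{i\in T}p_i\qquad\text{for all }T\subseteq[k].
\end{equation}
\item[(b)] $\Delta^\alpha(\rho,\sigma)\geqslant0$ for all $\rho,\sigma$ if and only if
\begin{equation}\label{eq:polyd}
\sum_{i\in T}\alpha_i\Big(1-\frac1{d_i}\Big)\leqslant1-\frac1{d_T}\qquad\text{for all }T\subseteq[k].
\end{equation}
In that case local unitaries suffice, and $\Dloc^\alpha(\rho,\sigma)\geqslant\rI(\rho)$ for all $\rho,\sigma$.
\end{enumerate}
\end{thrm}

\begin{proof}
(a) In Lemma~\ref{lem:test}, let $P_i$ project onto an eigenvector of $\omega_i$ with eigenvalue $p_i$. By \eqref{eq:split},
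$$
\rS(\omega\|\sigma)-\sum_i\alpha_i\rS(\omega_i\|\sigma_i)
=t\Big[1-\prod_{i\in T}p_i-\sum_{i\in T}\alpha_i(1-p_i)\Big]+O(1).
$$
Letting $t\to\infty$ shows that \eqref{eq:polyp} is necessary.

Conversely, assume \eqref{eq:polyp} and fix $\sigma$. Put $w_i=\rS(\omega_i\|\sigma_i)/(1-p_i)$. Relabel the parties so that $w_1\geqslant\cdots\geqslant w_k\geqslant w_{k+1}=0$. Using \eqref{eq:abel} twice,
\begin{align*}
\sum_i\alpha_i\rS(\omega_i\|\sigma_i)
&=\sum_j(w_j-w_{j+1})\sum_{i\leqslant j}\alpha_i(1-p_i)\\
&\leqslant\sum_j(w_j-w_{j+1})(1-p_1\cdots p_j)
=\sum_ip_1\cdots p_{i-1}(1-p_i)\,w_i .
\end{align*}
By Proposition~\ref{prop:product}, the last sum is at most $\rS(\omega\|\sigma)$.

(b) By (a) with $\omega=\pi$, condition \eqref{eq:polyd} holds if and only if $\Delta^\alpha(\pi,\sigma)=\delta_\alpha(\sigma)\geqslant0$ for every $\sigma$. This proves necessity. The singletons in \eqref{eq:polyd} force $\alpha\in[0,1]^k$, so Theorem~\ref{th:sigma} gives the rest.
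\end{proof}

For two parties, part (b) says that every pair $\rho_{AB},\sigma_{AB}$ admits local unitaries $U=U_A\ot U_B$ with
\begin{equation}\label{eq:sharp}
\rS(U\rho_{AB}U^\dagger\|\sigma_{AB})\geqslant\rI(\rho_{AB})+\frac{mn-1}{2mn-m-n}
\Big[\rS(U_A\rho_AU_A^\dagger\|\sigma_A)+\rS(U_B\rho_BU_B^\dagger\|\sigma_B)\Big].
\end{equation}
The constant cannot be increased, even if we allow global unitaries and drop the term $\rI(\rho_{AB})$. It equals $3/4$ for two qubits. It is less than $1$ for all $m,n\geqslant2$, so \eqref{eq:conj} fails in every dimension. One may also keep the weight $1$ on $A$; the best weight on $B$ is then $1/m$.

\begin{remark}
Part (a) has two consequences outside the present problem.

For diagonal states, it computes the analogue for $\Phi=-\log$ of the $\Phi$-ribbon of Beigi and Gohari \cite{BG}, in the case of independent random variables. For the class of functions $\Phi$ that they treat, which does not contain $-\log$, this ribbon is the whole cube $[0,1]^k$.

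Taking $\omega=\pi$ with weights $(1,1/m)$ and rescaling, we find that every positive definite $X$ on $\mathbb{C}^m\ot\mathbb{C}^n$ satisfies
$$
\det X\leqslant\Big(\frac{\det(\Tr_BX)}{n^m}\Big)^{n}\cdot\frac{\det(\Tr_AX)}{(\Tr X/n)^n}.
$$
The last factor is at most $1$ by the arithmetic--geometric mean inequality. Dropping it gives the Fiedler--Markham inequality \cite{FM} in the improved form due to Lin; see \cite{LFHL}.
\end{remark}

We now fix $\rho$ and let the reference state vary. The answer is a finite list of linear inequalities on the spectra of $\rho$ and its marginals.

\begin{thrm}\label{th:rho}
Let $\rho$ be a state on $\cH$, and let $\alpha\in[0,\infty)^k$. If
\begin{equation}\label{eq:polyrho}
\sum_{i\in T}\alpha_i\big(1-\lmax(\rho_i)\big)\leqslant\Sigma_{d-d/d_T}(\rho)
\qquad\text{for all nonempty }T\subseteq[k],
\end{equation}
then $\min_\sigma\Delta^\alpha(\rho,\sigma)=C_\alpha(\rho)$, attained at $\sigma=\pi$. Otherwise $\inf_\sigma\Delta^\alpha(\rho,\sigma)=-\infty$.
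\end{thrm}

\begin{proof}
In Lemma~\ref{lem:test}, the projector $\id-P_T$ on $\cH$ has rank $d-d/d_T$. For the states of that lemma, \eqref{eq:glob} and Proposition~\ref{prop:orbit} give
$$
\Delta^\alpha(\rho,\sigma)=t\Big[\Sigma_{d-d/d_T}(\rho)-\sum_{i\in T}\alpha_i\big(1-\lmax(\rho_i)\big)\Big]+O(1).
$$
This tends to $-\infty$ as $t\to\infty$ if $T$ violates \eqref{eq:polyrho}.

Now assume \eqref{eq:polyrho} and fix $\sigma$. Relabel the parties so that $u_1\geqslant\cdots\geqslant u_k\geqslant u_{k+1}=0$. Applying in turn Lemma~\ref{lem:basic}(c) with \eqref{eq:abel}, then \eqref{eq:polyrho}, then Lemma~\ref{lem:major}, we get
\begin{align*}
\sum_i\alpha_i\min_{U_i}\Tr(U_i\rho_iU_i^\dagger K_i)
&\leqslant\sum_j(u_j-u_{j+1})\sum_{i\leqslant j}\alpha_i\big(1-\lmax(\rho_i)\big)\\
&\leqslant\sum_j(u_j-u_{j+1})\,\Sigma_{r_j}(\rho)
\leqslant\max_U\Tr(U\rho U^\dagger K).
\end{align*}
By \eqref{eq:glob}, $\Delta^\alpha(\rho,\sigma)\geqslant C_\alpha(\rho)$. Equality holds at $\sigma=\pi$, where $K$ and all $K_i$ vanish.
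\end{proof}

For two parties and unit weights only one inequality remains. The other two differences obey criteria of the same shape.

\begin{thrm}\label{th:bip}
Let $\rho=\rho_{AB}$. Associate with each difference the following condition:
\begin{align}
\Delta:&\qquad\lmax(\rho_A)+\lmax(\rho_B)\geqslant1+\lmin(\rho),\label{eq:c1}\\
\Dmix:&\qquad\lmin(\rho_A)+\lmax(\rho_B)\geqslant1+\lmin(\rho),\label{eq:c2}\\
\Delta_{\max}:&\qquad\lmin(\rho_A)+\lmin(\rho_B)\geqslant1+\lmin(\rho).\label{eq:c3}
\end{align}
If the condition holds, the minimum of the difference over $\sigma$ is $\rI(\rho)$. Otherwise its infimum is $-\infty$.
\end{thrm}

\begin{proof}
At $\sigma=\pi$, each difference equals $\rI(\rho)$. For the states of Lemma~\ref{lem:test} with $T=\{A,B\}$, each difference equals $t\gamma+O(1)$, where $\gamma$ is the left side of its condition minus the right side. This proves the last assertion. It remains to prove the lower bound $\rI(\rho)$ under each condition.

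\emph{The difference $\Delta$.} Condition \eqref{eq:polyrho} for $T=\{A\}$ always holds, because $1-\lmax(\rho_A)\leqslant1-1/m\leqslant\Sigma_{d-n}(\rho)$. The same is true for $T=\{B\}$. For $T=\{A,B\}$ the condition is \eqref{eq:c1}, so Theorem~\ref{th:rho} applies.

\emph{The difference $\Delta_{\max}$.} The left side of \eqref{eq:c3} is at most $1/m+1/n\leqslant1$. So \eqref{eq:c3} forces both marginals to be maximally mixed. Then $\Delta_{\max}=\Delta$, and \eqref{eq:c1} holds.

\emph{The difference $\Dmix$.} Let $x_1\leqslant\cdots\leqslant x_m$ be the eigenvalues of $K_A$, and let $a_1\leqslant\cdots\leqslant a_m$ be those of $\rho_A$. Put $\mu=\lmin(\rho)$. Take $v$, $g$ and $E$ from Lemma~\ref{lem:gap}, and note that $g=x_2-x_1$. By Lemma~\ref{lem:basic}(c) and \eqref{eq:c2},
$$
\min_{U_B}\Tr(U_B\rho_BU_B^\dagger K_B)\leqslant(a_1-\mu)v .
$$
Also $\max_{U_A}\Tr(U_A\rho_AU_A^\dagger K_A)=\sum_ia_ix_i$. So it suffices to prove
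\begin{equation}\label{eq:goal}
\max_U\Tr(U\rho U^\dagger K)\geqslant\sum_ia_ix_i+(a_1-\mu)v .
\end{equation}

We first remove the smallest eigenvalue of $\rho$. The operator $R=\rho-\mu\id$ is positive semidefinite and singular, and $R_A$ has eigenvalues $b_i=a_i-n\mu$. The left side of \eqref{eq:goal} minus the right side equals
$$
\mu\big[E-(n-1)v\big]+\Big[\max_U\Tr(URU^\dagger K)-\sum_ib_ix_i-b_1v\Big].
$$
The first bracket is nonnegative by Lemma~\ref{lem:gap}. We show that the second one is nonnegative too.

Let $x'=(x_1+v,x_2,\ldots,x_m)$. Let $c$ be the minimum of $(x'_1+\cdots+x'_q)/q$ over $1\leqslant q\leqslant m$, attained at $q=\ell$. Since $c$ is an average of entries of $x'$,
\begin{equation}\label{eq:cbound}
c\geqslant x_1+\min\{v,g\}.
\end{equation}
Define $y=(c,\ldots,c,x_{\ell+1},\ldots,x_m)$, with $\ell$ copies of $c$. If $\ell<m$, the minimality of $c$ gives $x_{\ell+1}\geqslant c$. Hence $y$ is non-decreasing. The partial sums $D_q=\sum_{i\leqslant q}(x'_i-y_i)$ are nonnegative, and $D_m=0$. Therefore
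$$
\sum_ib_i(y_i-x'_i)=\sum_{q<m}(b_{q+1}-b_q)D_q\geqslant0 .
$$
Let $Y$ be the operator on $\cH_A$ with eigenvalue $y_i$ on the $i$-th eigenvector of $R_A$. Then
$$
\sum_ib_ix_i+b_1v\leqslant\sum_ib_iy_i=\Tr\big(R(Y\ot\id)\big)
\leqslant\langle\lambda^\downarrow(R),\lambda^\downarrow(Y\ot\id)\rangle .
$$
We must bound the last expression by $\langle\lambda^\downarrow(R),\lambda^\downarrow(K)\rangle$. Since $\lmin(R)=0$, by \eqref{eq:abel} it is enough to prove
\begin{equation}\label{eq:weakmaj}
\Sigma_r(K)\geqslant\Sigma_r(Y\ot\id)\qquad(0\leqslant r\leqslant d-1).
\end{equation}

The right side of \eqref{eq:weakmaj} is affine between consecutive points of the list $0,n,\ldots,(m-\ell)n,d-1$. The left side is concave, so we need only check these points. For $q\leqslant m-\ell$, Lemma~\ref{lem:basic}(b) gives
$$
\Sigma_{qn}(K)\geqslant n\Sigma_q(K_A)=\Sigma_{qn}(Y\ot\id).
$$
For $r=d-1$, note that $\Tr Y=\Tr K_A+v$, and that $\lmin(K)\leqslant x_1$ by Lemma~\ref{lem:basic}(a). Lemma~\ref{lem:gap} and \eqref{eq:cbound} then give
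\begin{align*}
\Sigma_{d-1}(K)-\Sigma_{d-1}(Y\ot\id)&=E-nv+c-\lmin(K)\\
&\geqslant(n-1)v+\max\{v-g,0\}-nv+\min\{v,g\}=0 .
\end{align*}
This proves \eqref{eq:weakmaj}, and hence \eqref{eq:goal}.
\end{proof}

For example, \eqref{eq:conj} holds for every singular two-qubit state $\rho$ and every $\sigma$. It fails, for suitable $\sigma$, whenever $\rho$ has full rank and maximally mixed marginals. It also fails, for suitable $\sigma$, when $\rho$ is a maximally entangled state of two qutrits.

\begin{remark}
The mixed form cannot be rescued by lowering the weight on $B$. Take $\rho=\proj0\ot\pi_B$ and the states of Lemma~\ref{lem:test} with $T=\{A,B\}$. For every $\beta>0$,
$$
\rS^+(\rho\|\sigma)-\rS^+(\rho_A\|\sigma_A)-\beta\,\rS^-(\rho_B\|\sigma_B)=-\beta(1-1/n)\,t+O(1)\longrightarrow-\infty .
$$
\end{remark}

Finally we treat the local form. Here the criterion concerns the support of $\rho$.

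\begin{thrm}\label{th:local}
Let $\rho$ be a state on $\cH$. Suppose that there are rank-one projectors $P_i$ on $\cH_i$ such that, with $Q_i=\id-P_i$,
\begin{equation}\label{eq:support}
\Tr(\rho\,Q_iQ_j)=0\qquad\text{for all }i\neq j .
\end{equation}
Then $\min_\sigma\Dloc(\rho,\sigma)=\rI(\rho)$. If there are no such projectors, then $\inf_\sigma\Dloc(\rho,\sigma)=-\infty$.
\end{thrm}

\begin{proof}
Put $W=K-\sum_iK_i=\sum_i\log\sigma_i-\log\sigma$. By \eqref{eq:loc},
$$
\Dloc(\rho,\sigma)=\rI(\rho)+\max_U\Tr(U\rho U^\dagger W),
$$
where $U$ ranges over local unitaries. At $\sigma=\pi$ we have $W=0$.

Suppose first that \eqref{eq:support} has no solution. Use Lemma~\ref{lem:test} with $T=[k]$ and any rank-one projectors $P_i$. Then $W=-tM+O(1)$, where
$$
M=\sum_iQ_i-\id+P_{[k]} .
$$
On a joint eigenspace where exactly $w$ of the $Q_i$ equal $1$, the operator $M$ equals $\max\{w-1,0\}$. So $M\geqslant0$, and every $Q_iQ_j$ with $i\neq j$ vanishes on the kernel of $M$. If $\Tr(U\rho U^\dagger M)=0$ for some local $U$, the projectors $U_i^\dagger P_iU_i$ would solve \eqref{eq:support}. By compactness, $\Tr(U\rho U^\dagger M)$ therefore has a positive minimum over local unitaries. Hence $\Dloc\to-\infty$ as $t\to\infty$.

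Now assume \eqref{eq:support} and fix $\sigma$. We choose random unitaries $U_i=V_iZ_i$, with all factors independent, as follows.
\begin{itemize}
\item $Z_i$ is Haar-distributed on the group of unitaries that commute with $P_i$.
\item $V_i$ maps the range of $P_i$ to the span of a vector from a fixed eigenbasis of $\sigma_i$. Each basis vector is chosen with probability equal to its eigenvalue.
\end{itemize}
For any operator $X$ on $\cH_i$, the mean of $Z_iXZ_i^\dagger$ is $\Tr(P_iX)P_i+\Tr(Q_iX)Q_i/(d_i-1)$. The mean of $V_iP_iV_i^\dagger$ is $\sigma_i$. Thus
$$
\mathbb{E}\,U_iXU_i^\dagger=\Tr(P_iX)\,\sigma_i+\Tr(Q_iX)\,\bar\sigma_i,
\qquad\text{where }\bar\sigma_i=\frac{\id-\sigma_i}{d_i-1}\text{ is a state.}
$$
Taking the tensor product of these maps, we obtain
$$
\mathbb{E}\,U\rho U^\dagger=\sum_{T\subseteq[k]}c_T\bigotimes_{i\in T}\bar\sigma_i\ot\bigotimes_{i\notin T}\sigma_i,
\qquad c_T=\Tr\Big(\rho\prod_{i\in T}Q_i\prod_{i\notin T}P_i\Big)\geqslant0 .
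$$
By \eqref{eq:support}, $c_T=0$ when $|T|\geqslant2$. So $\mathbb{E}\,U\rho U^\dagger$ is a mixture of product states $\omega$, in each of which at most one factor $\omega_i$ differs from $\sigma_i$. For such a state, monotonicity gives
$$
\Tr(\omega W)=\rS(\omega\|\sigma)-\sum_i\rS(\omega_i\|\sigma_i)\geqslant0,
$$
since at most one term of the sum is nonzero. Hence $\mathbb{E}\Tr(U\rho U^\dagger W)\geqslant0$, and some local $U$ attains a nonnegative value.
\end{proof}

In particular, the local form fails for \emph{every} full-rank $\rho$ when $\sigma$ is suitably chosen. For two qubits, it holds for all $\sigma$ exactly when the kernel of $\rho$ contains a nonzero product vector. For $k$ qubits, the $W$ state satisfies \eqref{eq:support}.

%=====================================================================
\section{Conclusion}
%=====================================================================

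The modified super-additivity inequality of \cite{ZWF} and its two strengthenings in \cite{ZHT} are false in every dimension. The correct universal statement is the weighted inequality of Theorem~\ref{th:weights}, whose symmetric bipartite case is \eqref{eq:sharp}. Local unitaries already achieve the optimal weights.

With the original weights, the three conjectures hold for all $\sigma$ exactly when $\rho$ satisfies \eqref{eq:c1}, \eqref{eq:c2} or \eqref{eq:support}, respectively. A pair that violates \eqref{eq:conj} must fail both \eqref{eq:c1} and the determinant condition of Theorem~\ref{th:sigma}. This may be why the random search in \cite{ZHT} did not meet one.

Two questions remain open here. One is to extend Theorem~\ref{th:local} to arbitrary weights for a fixed $\rho$. The other is to find the analogue of \eqref{eq:polyd} when the marginals are taken on overlapping groups of parties.

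\begin{thebibliography}{99}

\bibitem{BG} S.~Beigi and A.~Gohari, \emph{$\Phi$-entropic measures of correlation}, arXiv:1611.01335.

\bibitem{BSW} M.~Berta, D.~Sutter and M.~Walter, \emph{Quantum Brascamp--Lieb dualities}, arXiv:1909.02383.

\bibitem{Bhatia} R.~Bhatia, \emph{Matrix Analysis}, Springer, New York (1997).

\bibitem{Bravyi} S.~Bravyi, \emph{Requirements for compatibility between local and multipartite quantum states}, Quantum Inf. Comput. \textbf{4}, 12--26 (2004).

\bibitem{CLP} \'A.~Capel, A.~Lucia and D.~P\'erez-Garc\'ia, \emph{Superadditivity of quantum relative entropy for general states}, arXiv:1705.03521.

\bibitem{Edmonds} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in: Combinatorial Structures and Their Applications, Gordon and Breach, 69--87 (1970).

\bibitem{FM} M.~Fiedler and T.~L.~Markham, \emph{On a theorem of Everitt, Thompson, and de Pillis}, Math. Slovaca \textbf{44}, 441--444 (1994).

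\bibitem{LFHL} Y.~Li, L.~Feng, Z.~Huang and W.~Liu, \emph{Inequalities regarding partial trace and partial determinant}, arXiv:2001.02345.

\bibitem{Lindblad} G.~Lindblad, \emph{Completely positive maps and entropy inequalities}, Commun. Math. Phys. \textbf{40}, 147--151 (1975).

\bibitem{LC} A.~Lucia and \'A.~Capel, \emph{Quantum conditional relative entropy and quasi-factorization}, arXiv:2611.27769.

\bibitem{Rau} J.~Rau, \emph{Convergence of macrostates under reproducible processes}, Phys. Lett. A \textbf{374}, 3715--3717 (2010).

\bibitem{ZF} L.~Zhang and S.-M.~Fei, \emph{Quantum fidelity and relative entropy between unitary orbits}, arXiv:1305.1472.

\bibitem{ZHT} L.~Zhang, H.~He and Y.-h.~Tao, \emph{Quantum marginal inequalities and the conjectured entropic inequalities}, arXiv:1305.2023.

\bibitem{ZWF} L.~Zhang, J.~Wu and S.-M.~Fei, \emph{Comment on ``Convergence of macrostates under reproducible processes''}, arXiv:1210.4720.

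\end{thebibliography}

\end{document}
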